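\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\HS}{\mathscr{S}}
\newcommand{\HK}{\mathscr{K}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

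\begin{document}

\title[Metric twisted spectral triples on crossed products]{Metric Twisted Spectral Triples on Crossed Products by Arbitrary Countable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere extended a metric spectral triple on a $C^*$-algebra $\A$ to a metric, linearly twisted spectral triple on $\A\rtimes\Z^d$, for actions with an adapted weight. We remove the restrictions on both the group and the action: every reduced crossed product of $\A$ by a countable group carries a metric twisted spectral triple whose seminorm restricts exactly to that of the base. The twist can be chosen multiplicative if and only if the action preserves the Lipschitz algebra. In that case one may either make the twist the identity on the base or keep the summability of the base triple, and in general one cannot do both. We also show that Latr\'emoli\`ere's own operator and twist are metric for every countable group when the weight is square summable and $\A$ contains no nonzero compact operator, and that the exponent $2$ is optimal. For groups of polynomial growth, they are metric for every admissible adapted weight.
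\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectral triple on a unital $C^*$-algebra defines a distance between states \cite{Connes}, and it is called metric when this distance induces the weak* topology \cite{Rieffel98}. When a group acts on the algebra, one would like the crossed product to inherit this geometry. Ordinary spectral triples are too rigid for this, already for a hyperbolic automorphism of the $2$-torus (Remark \ref{no-twist-rmk}). Latr\'emoli\`ere \cite{Lat} recently solved the problem for a large class of actions of $\Z^d$ by allowing a twist. He suggested that his method should extend to groups of polynomial growth, and perhaps to groups whose reduced $C^*$-algebra has a metric spectral triple. We show that no condition on the countable group is needed, and we determine what the action must satisfy for the twist to be multiplicative.

We use the definitions of \cite{LatFuzzy,Lat}. All representations are unital and faithful.

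\begin{definition}
A \emph{twisted spectral triple} $(\B,\HK,\nabla,\rho)$ consists of a unital $C^*$-algebra $\B$ on a Hilbert space $\HK$, a self-adjoint operator $\nabla$ with compact resolvent, and a linear map $\rho$ from a dense subspace $\dom\rho$ of $\B$ to the bounded operators on $\HK$. Each $b\in\dom\rho$ must preserve $\dom\nabla$, and $[\nabla,b]_\rho=\nabla b-\rho(b)\nabla$ must be bounded. The twist is \emph{multiplicative} if $\dom\rho$ is an algebra and $\rho$ is a homomorphism.
\end{definition}

A \emph{Lip-norm} is a seminorm $\mathsf N$ on a dense subspace of the self-adjoint part of $\B$, with $\mathsf N(1)=0$, whose Monge--Kantorovich metric $\sup\{|\varphi(b)-\psi(b)|:\mathsf N(b)\le1\}$ induces the weak* topology on the state space.

\begin{definition}\label{metric-def}
Let $\kappa>0$. A twisted spectral triple is \emph{$\kappa$-metric} if:
\begin{enumerate}
\item the seminorm $\max\{\|[\nabla,b]_\rho\|,\kappa\|b-\rho(b)\|\}$, on the self-adjoint elements of $\dom\rho$, is a Lip-norm;
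\item whenever a net $(b_i)$ in $\dom\rho$ converges in norm to $b$, $\rho(b_i)\to T$ in the weak operator topology, and $\sup_i\|[\nabla,b_i]_\rho\|<\infty$, we have $b\in\dom\rho$ and $\rho(b)=T$;
\item $\rho(1)=1$.
\end{enumerate}
\end{definition}

Throughout, $(\A,\HH,D)$ is an ordinary metric spectral triple. This means that $\Lip(a)=\|[D,a]\|$ is a Lip-norm on the self-adjoint part of the algebra $\dom\Lip$ of all $a\in\A$ which preserve $\dom D$ and have a bounded commutator with $D$. We put $\Lip=\infty$ elsewhere. We fix an action $\alpha$ of a countable group $\Gamma$ on $\A$, and call it \emph{Lipschitz} if it preserves $\dom\Lip$. The reduced crossed product
\[
\B=\A\rtimes_{\alpha,r}\Gamma
\]
is generated by a copy $\pi(\A)$ of $\A$ and unitaries $U_g$, $g\in\Gamma$.

\begin{definition}\label{extends-def}
A $\kappa$-metric twisted spectral triple on $\B$ \emph{extends the base metric} if $U_g\in\dom\rho$ for all $g$, if $\pi^{-1}(\dom\rho)=\dom\Lip$, and if for all $a\in\dom\Lip$,
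\[
\kappa\|\pi(a)-\rho(\pi(a))\|\le\|[\nabla,\pi(a)]_\rho\|=\Lip(a).
\]
Its twist is \emph{trivial on the base} if $\rho(\pi(a))=\pi(a)$ for these $a$.
\end{definition}

The main theorem of \cite{Lat} concerns $\Gamma=\Z^d$ and an action which admits an adapted weight $w$. It states that the operator
\[
\nabla=wD\otimes\gamma_0+\sum_{i=1}^d\partial_i\otimes\gamma_i+\varepsilon\otimes\gamma_{d+1}
\]
on $\ell^2(\Z^d,\HH)\otimes\C^q$, with an explicit linear twist, is $\kappa$-metric. For Lipschitz actions, the weight can be chosen so that the triple extends the base metric. Our results are summarized as follows.

\begin{theorem*}
Let $\Gamma$ be any countable group, let $\alpha$ be any action, and let $\kappa>0$.
\begin{enumerate}
\item The algebra $\B$ carries a $\kappa$-metric twisted spectral triple which extends the base metric and whose twist is trivial on the base \textup{(Theorem \ref{any-action-thm})}.
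\item The base metric has an extension with a multiplicative twist if and only if $\alpha$ is Lipschitz. One can then require either that the twist be trivial on the base, or that $\nabla$ be $p$-summable for a given $p$ for which $D$ is \textup{(Theorem \ref{mult-thm})}. These two requirements cannot always be met together \textup{(Proposition \ref{exclusive-prop})}.
\item Let $w$ be an admissible adapted weight. The operator and twist of \cite{Lat}, defined on $\Gamma$ by means of a proper length function, are $\kappa$-metric if $w\in\ell^2(\Gamma)$ and $\A$ contains no nonzero compact operator. They are $\kappa$-metric with no further condition for word lengths on groups of polynomial growth \textup{(Theorem \ref{weighted-thm})}. The exponent $2$ cannot be increased \textup{(Example \ref{sharp-ex})}.
\end{enumerate}
\end{theorem*}

Theorem \ref{weighted-thm} contains the main theorem of \cite{Lat}. Its square summable case rests on the following observation. The displacement $b-\rho(b)$ plays no role in the compactness argument of \cite{Lat}, but it forces the Fourier coefficients of $b$ to decay like $w$. For square summable $w$, this decay replaces every approximation property of the group, so that $\Gamma$ need not even be exact.

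Part (2) is new even for $\Gamma=\Z$, as far as we know. The twist of \cite{Lat} is generally not multiplicative, so the twisted commutator need not obey a Leibniz rule. Moreover, for a nonconstant exponential weight over a compact manifold of positive dimension, the operator of \cite{Lat} has exponentially many eigenvalues in $[-t,t]$. Part (2) repairs the first defect, and in its second form it repairs both. When the twist is trivial on the base, our triple is the restriction of a twisted spectral triple in the sense of Connes and Moscovici \cite{CM} over a larger algebra. In parts (1) and (2), the norm of the twisted commutator is a Lip-norm by itself, without the displacement term.

\medskip

For equicontinuous actions, metric spectral triples on crossed products were obtained for $\Z$ in \cite{BMR,HSWZ} and for virtually abelian groups in \cite{Klisse23}. Austad, Kaad and Kyed \cite{AKK} treated amenable groups with a length function that gives a metric spectral triple. We use their averaging argument in Lemma \ref{amenable-lemma}. Klisse \cite{Klisse26} showed that word-length triples need not be metric, so the unweighted construction does not work for all groups.

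Kaad and Kyed \cite{KK} introduced modular weights for non-equicontinuous actions of $\Z$. Conjugation by the weight, and the associated twisted derivation, which both appear below, go back to their work. Chattopadhyay and Joardar \cite{CJ} obtain Lip-norms for groups of exponential growth by prescribing weighted decay of Fourier coefficients. These two papers construct seminorms rather than operators with compact resolvent. Multiplicative twists appear in \cite{IM,GMR} without a metric statement; in \cite{GMR} they may leave the algebra, as ours do.

In Sections \ref{mult-sec} and \ref{any-sec} we recover a metric from a direct sum of bounded operators shifted by large constants. This device is due to Christensen and Ivan \cite{CI} for compact metric spaces. We also use quasicentral approximate units \cite{Arveson} to build unbounded operators, in the manner of \cite{BJ}. The triples in these two sections depend on choices. We make no claim about their $K$-homology, and we do not address the continuity results of \cite{Lat}.

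\medskip

Section \ref{weighted-sec} sets up the common tools and proves part (3). Section \ref{mult-sec} proves part (2), and Section \ref{any-sec} proves part (1).

\section{Weighted Spectral Triples for Countable Groups}\label{weighted-sec}

Fix a state $\mu$ of $\A$ and an orthonormal basis $(e_n)$ of $\HH$ with $De_n=\lambda_ne_n$. We use Rieffel's criterion \cite[Theorem 1.8]{Rieffel98}, in the form of \cite[Proposition 1.3]{OR}. It says that a densely defined seminorm vanishing at $1$ is a Lip-norm if and only if the elements of its unit ball which are annihilated by a fixed state form a totally bounded set. Since $\Lip$ is lower semicontinuous and $*$-invariant, the sets
\[
Q_0=\{a\in\A:\Lip(a)\le1,\ \mu(a)=0\},\qquad Q_1=\{a\in\A:\Lip(a)\le1,\ \|a\|\le1\}
\]
are compact. In particular, $\A$ and $\B$ are separable.

The algebra $\B$ acts on $\HS=\ell^2(\Gamma,\HH)$ by
\[
(\pi(a)\xi)_h=\alpha_{h^{-1}}(a)\xi_h,\qquad (U_g\xi)_h=\xi_{g^{-1}h}.
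\]
For $b\in\B$, let $b_{h,k}\in\A$ be its blocks, and put $b_k=b_{e,k}$. Then $b_{h,k}=\alpha_{h^{-1}}(b_{kh^{-1}})$, so $b$ is determined by its formal Fourier series $\sum_k\pi(b_k)U_k^*$. On $\B$, we always apply Rieffel's criterion with the state $b\mapsto\mu(b_e)$.

\subsection{Matrices and twists}

Each Hilbert space below is an orthogonal sum $\bigoplus_x\HK_x$ of countably many finite-dimensional spaces. For $\HS\otimes\C^q$ these are the spaces $\delta_h\otimes e_n\otimes\C^q$. A \emph{matrix} is any family of linear maps $T_{xy}:\HK_y\to\HK_x$. It is \emph{bounded} if it comes from a bounded operator, and otherwise we put $\|T\|=\infty$. The norm is the supremum of the norms of the finite corners, so it is lower semicontinuous for entrywise convergence.

Any matrix can be multiplied by a diagonal one. Functions on $\Gamma$, functions of $D$ and operators on $\C^q$ are regarded as diagonal matrices, and we omit tensor signs. A self-adjoint diagonal matrix $S$ defines a self-adjoint operator, for which the finitely supported vectors are a core. Consequently:
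\begin{equation}\label{core-eq}
\begin{gathered}
\text{if $b,r,s$ are bounded and $Sb=rS+s$ as matrices,}\\
\text{then $b\dom S\subseteq\dom S$ and the identity holds on $\dom S$.}
\end{gathered}
\end{equation}

The next lemma takes care of all domain questions in this paper.

\begin{lemma}\label{twist-lemma}
Let $\B$ act on $\HK=\bigoplus_x\HK_x$, and let $\nabla$ be a self-adjoint diagonal matrix with compact inverse. Let $\Delta$ be a linear map from $\B$ to matrices, with norm continuous entries and $\Delta(1)=0$. Put
\[
\rho(b)=(\nabla b-\Delta(b))\nabla^{-1},\qquad
\dom\rho=\{b\in\B:\Delta(b)\text{ and }\rho(b)\text{ are bounded}\}.
\]
If $\dom\rho$ contains a dense $*$-subspace, then $(\B,\HK,\nabla,\rho)$ is a twisted spectral triple with $[\nabla,b]_\rho=\Delta(b)$, and it satisfies conditions \textup{(2)} and \textup{(3)} of Definition \ref{metric-def}.
\end{lemma}

\begin{proof}
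The first assertion follows from \eqref{core-eq}, and $\rho(1)=1$ is clear. For a net as in condition (2), the matrices $\Delta(b_i)$ and $\rho(b_i)$ converge entrywise to $\Delta(b)$ and $\rho(b)$. Hence $\Delta(b)$ is bounded, and $\rho(b)$ is the matrix of $T$.
\end{proof}

\subsection{Weights}

As in \cite{Lat}, a function $w:\Gamma\to(0,1]$ is an \emph{admissible weight} if $w(e)=1$ and $r_w(g)=\sup_hw(gh)/w(h)$ is finite for all $g$. Put
\[
\Lip_w(a)=\sup_{h\in\Gamma}w(h)\Lip(\alpha_{h^{-1}}(a))=\|w[D,\pi(a)]\|,\qquad \A_w=\{a\in\A:\Lip_w(a)<\infty\}.
\]
We have $\Lip\le\Lip_w$ and $\Lip_w\circ\alpha_g\le r_w(g)\Lip_w$, so $\A_w$ is an invariant $*$-algebra. The weight is \emph{adapted} if $\A_w$ is dense. For $b\in\B$, we write $\sigma(b)$ for the matrix $wbw^{-1}$. Then $\sigma(\pi(a)U_g)=\pi(a)\sigma(U_g)$ and $\|\sigma(U_g)\|=r_w(g)$.

Let $s_1,s_2,\ldots$ enumerate $\Gamma\setminus\{e\}$.

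\begin{lemma}\label{weight-lemma}
There is an admissible weight $w\in\ell^1(\Gamma)$ with $w(g)\le\frac14$ for $g\ne e$. If $\alpha$ is Lipschitz, it can be chosen so that $\Lip_w=\Lip$.
\end{lemma}

\begin{proof}
Choose $0<\tau_i\le2^{-i-1}$. Let $w(g)$ be the supremum of $\tau_{i_1}\cdots\tau_{i_n}$ over all ways of writing $g=s_{i_1}\cdots s_{i_n}$ with $n\ge0$. Then $w(e)=1$, $0<w\le\frac14$ elsewhere, and $\sum_gw(g)\le\sum_n(\sum_i\tau_i)^n\le2$. Since $w(gh)\ge w(g)w(h)$, we have $r_w(g)\le1/w(g^{-1})$.

Suppose that $\alpha$ is Lipschitz. The space $\dom\Lip$ is complete for $\|\cdot\|+\Lip$, so the closed graph theorem shows that each $\alpha_g$ is bounded for this norm. Subtracting $\mu(a)$ from $a$ and using the boundedness of $Q_0$, we obtain constants $C_i$ with $\Lip\circ\alpha_{s_i^{-1}}\le C_i\Lip$. If we also require $\tau_iC_i\le1$, then $w(g)\Lip\circ\alpha_{g^{-1}}\le\Lip$ for all $g$.
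\end{proof}

The product of an admissible adapted weight with the weight of Lemma \ref{weight-lemma} is admissible, adapted and summable. Thus an action which has an admissible adapted weight has a summable one.

\begin{lemma}\label{compact-lemma}
Let $w\in\ell^2(\Gamma)$ be strictly positive, and let $C>0$. The set of $b\in\B$ such that $\mu(b_e)=0$, $\Lip(b_k)\le1$ for all $k$, and
\[
\sum_{k\in F}w(k)^{-2}b_kb_k^*\le C^2\qquad\text{for all finite }F\subseteq\Gamma\setminus\{e\},
\]
is totally bounded.
\end{lemma}

\begin{proof}
Multiplying the row $(w(k)^{-1}\pi(b_k))_{k\in F}$ by the column $(w(k)U_k^*)_{k\in F}$ gives
\[
\Bigl\|\sum_{k\in F}\pi(b_k)U_k^*\Bigr\|\le C\Bigl(\sum_{k\in F}w(k)^2\Bigr)^{1/2}.
\]
So the Fourier series converges in norm, uniformly on our set. Its sum has the same coefficients as $b$, and therefore equals $b$. Finally, $b_e\in Q_0$, and for $k\neq e$ the coefficient $b_k$ lies in a fixed multiple of $Q_1$. Hence each partial sum ranges in a compact set.
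\end{proof}

\subsection{The weighted Dirac operator and its twist}

A \emph{coordinate function} is a map $c:\Gamma\to\R^d$ which vanishes only at $e$, has finite sublevel sets $\{|c|\le t\}$, and satisfies $\sup_h|c(gh)-c(h)|<\infty$ for all $g$. Examples are the inclusion of $\Z^d$ in $\R^d$ and, with $d=1$, any proper length function. Every countable group has a proper length function.

Fix a coordinate function $c$, an admissible adapted weight $w$, a number $\varepsilon>0$, and anticommuting self-adjoint unitaries $\gamma_0,\ldots,\gamma_{d+1}$ on $\C^q$. On $\HS\otimes\C^q$, define
\begin{equation}\label{nabla-eq}
\partial=\sum_{i=1}^dc_i\gamma_i,\qquad
\nabla=wD\gamma_0+\partial+\varepsilon\gamma_{d+1},\qquad
\Delta(b)=w[D,b]\gamma_0+[\partial,b].
\end{equation}
Since $\nabla^2=w^2D^2+|c|^2+\varepsilon^2$, the operator $\nabla$ has a compact inverse and $\|wD\gamma_0\nabla^{-1}\|\le1$. The twist of Lemma \ref{twist-lemma} is
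\begin{equation}\label{rho-eq}
\rho(b)=b+[w,b]D\gamma_0\nabla^{-1}=b+(\sigma(b)-b)\,wD\gamma_0\nabla^{-1}.
\end{equation}
For $a\in\A_w$ and $g\in\Gamma$, both $\rho(\pi(a)U_g)$ and
\[
\Delta(\pi(a)U_g)=w[D,\pi(a)]U_g\gamma_0+\pi(a)[\partial,U_g]
\]
are bounded. These elements span a dense $*$-algebra, so Lemma \ref{twist-lemma} applies.

For $\Gamma=\Z^d$ and $c(z)=z$, this is the triple of \cite{Lat}. Indeed, \eqref{rho-eq} agrees with the twist of \cite{Lat} on monomials. The extension by Fourier coefficients used there prescribes exactly the matrix entries of \eqref{rho-eq}, so the domains agree as well.

\subsection{The Monge--Kantorovich metric}

We use two elementary facts. If a matrix $T_0$ commutes with $\gamma_0$ and $T_1$ anticommutes with it, then $\|T_0\|,\|T_1\|\le\|T_0+T_1\|$. Also, the blocks of any bounded $T$ satisfy
\begin{equation}\label{row-eq}
\sum_{k\in F}T_{e,k}T_{e,k}^*\le\|T\|^2\qquad(F\subseteq\Gamma\text{ finite}).
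\end{equation}
The $(e,k)$ blocks of $w[D,b]$ and $[\partial,b]$ are $[D,b_k]$ and $-b_k\partial(k)$. Therefore $\|\Delta(b)\|\le1$ implies
\begin{equation}\label{first-eq}
\Lip(b_k)\le1,\qquad\|[\partial,b]\|\le1,\qquad\sum_{k\in F}|c(k)|^2b_kb_k^*\le1.
\end{equation}

\begin{lemma}\label{decay-lemma}
If $\A$ contains no nonzero compact operator on $\HH$, then for $b\in\dom\rho$ and finite $F\subseteq\Gamma$,
\[
\sum_{k\in F}(w(k)^{-1}-1)^2b_kb_k^*\le\|b-\rho(b)\|^2.
\]
\end{lemma}

\begin{proof}
Let $T=\rho(b)-b$, and let $\nabla^{(k)}$ be the restriction of $\nabla$ to the fiber over $k$. By \eqref{rho-eq}, $T_{e,k}=(1-w(k))b_kD\gamma_0(\nabla^{(k)})^{-1}$. Hence
\[
T_{e,k}T_{e,k}^*=(1-w(k))^2\,b_k\,\frac{D^2}{w(k)^2D^2+|c(k)|^2+\varepsilon^2}\,b_k^*.
\]
The fraction differs from $w(k)^{-2}$ by a compact operator. By \eqref{row-eq}, the claimed inequality holds in the Calkin algebra of $\HH$. The quotient map is isometric on $\A$, so it holds in $\A$.
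\end{proof}

For weights which do not decay, we use the averaging argument of \cite{AKK}. Let $\lambda$ be the left regular representation of $\Gamma$. We call $c$ \emph{metric} if $x\mapsto\|[\partial,x]\|$, on the self-adjoint part of $\C\Gamma$, is a Lip-norm for $C_r^*(\Gamma)$. The inclusion of $\Z^d$ in $\R^d$ is metric, since it gives the flat metric of $\T^d$. Word lengths on finitely generated groups of polynomial growth are metric by \cite[Theorem 1.4]{CR}.

\begin{lemma}\label{amenable-lemma}
Suppose that $\Gamma$ is amenable and $c$ is metric. Then there are finitely supported functions $\varphi_n$ on $\Gamma$ and numbers $\epsilon_n\to0$ such that, for all $b\in\B$ with $[\partial,b]$ bounded,
\[
\Bigl\|b-\sum_k\varphi_n(k)\pi(b_k)U_k^*\Bigr\|\le\epsilon_n\|[\partial,b]\|.
\]
\end{lemma}

\begin{proof}
Let $(F_n)$ be a F{\o}lner sequence, and put $\varphi_n(g)=|F_n\cap gF_n|/|F_n|$. These symmetric functions define states of $C_r^*(\Gamma)$ which converge to the trivial character $\chi$. Since $c$ is metric, there are $\epsilon_n\to0$ with
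\[
|(\chi-\varphi_n)(x)|\le\epsilon_n\|[\partial,x]\|\qquad(x\in\C\Gamma).
\]
Let $\beta_n$ multiply the $(h,k)$ block of an operator by $\varphi_n(hk^{-1})$. This is a unital completely positive map which commutes with $[\partial,\cdot\,]$. For $b\in\B$, the element $\beta_n(b)$ is the finite sum in the statement, and $\beta_n(b)\to b$.

First let $b=\sum_g\pi(a_g)U_g$ be a finite sum, and put $Z=\sum_g\pi(a_g)U_g\otimes[\partial,\lambda_g]$. For each $t\in\Gamma$, this operator preserves the subspace of $\HS\otimes\ell^2(\Gamma)\otimes\C^q$ supported on the pairs $(ht,h)$, $h\in\Gamma$. There, its blocks are obtained by applying $\alpha_{t^{-1}}$ to the blocks of $[\partial,b]$. Thus $\|Z\|=\|[\partial,b]\|$.

For $\omega\in\B^*$ of norm one, put $x=\sum_g\omega(\pi(a_g)U_g)\lambda_g$. Then $[\partial,x]=(\omega\otimes\mathrm{id})(Z)$, and so
\[
|\omega(b-\beta_n(b))|=|(\chi-\varphi_n)(x)|\le\epsilon_n\|[\partial,b]\|.
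\]
This proves the lemma for finite sums. For general $b$, apply it to $\beta_m(b)$ and let $m\to\infty$.
\end{proof}

\begin{theorem}\label{weighted-thm}
Let $\Gamma$ be a countable group with a coordinate function $c$, and let $w$ be an admissible adapted weight. Assume one of the following:
\begin{enumerate}
\item[(i)] $w\in\ell^2(\Gamma)$, and $\A$ contains no nonzero compact operator on $\HH$;
\item[(ii)] $\Gamma$ is amenable and $c$ is metric.
\end{enumerate}
Then \eqref{nabla-eq} and \eqref{rho-eq} define a $\kappa$-metric twisted spectral triple on $\A\rtimes_{\alpha,r}\Gamma$, for all $\varepsilon,\kappa>0$. Its twist is the identity on $\pi(\A_w)$, and its seminorm restricts to $\Lip_w$ on $\A$.
\end{theorem}

\begin{proof}
The last sentence follows from \eqref{nabla-eq} and \eqref{rho-eq}. By Lemma \ref{twist-lemma}, it remains to show that the set of $b\in\dom\rho$ with $\mu(b_e)=0$, $\|\Delta(b)\|\le1$ and $\kappa\|b-\rho(b)\|\le1$ is totally bounded.

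In case (i), use $w^{-2}\le2(w^{-1}-1)^2+2$. Lemma \ref{decay-lemma} and \eqref{first-eq} give
\[
\sum_{k\in F}w(k)^{-2}b_kb_k^*\le2\kappa^{-2}+2\sup_{k\ne e}|c(k)|^{-2}
\]
for finite $F\subseteq\Gamma\setminus\{e\}$, and Lemma \ref{compact-lemma} applies.

In case (ii), \eqref{first-eq} shows that $b_e\in Q_0$, and that $\Lip(b_k)\le1$ and $\|b_k\|\le|c(k)|^{-1}$ for $k\ne e$. So for each $n$, the finite sums of Lemma \ref{amenable-lemma} range in a compact set, and they are within $\epsilon_n$ of $b$.
\end{proof}

The condition on compact operators in (i) can always be met without changing $\Lip$. Replace $D$ by $D\sigma_1+N\sigma_2$ on $\HH\otimes\ell^2(\N)\otimes\C^2$, where $N$ is the number operator and $\sigma_1,\sigma_2$ are Pauli matrices. With Lemma \ref{weight-lemma}, case (i) therefore extends the base metric for every Lipschitz action of every countable group.

\subsection{Examples}

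\begin{example}[Finitely generated groups]
Let $|\cdot|$ be a word length on $\Gamma$, with exponential growth rate $\omega=\lim_n|\{g:|g|\le n\}|^{1/n}$. Let $\alpha$ be Lipschitz, and choose $C>\sqrt\omega$ with $\Lip\circ\alpha_s\le C\Lip$ for all generators $s$ and their inverses. Then $w=C^{-|\cdot|}$ is admissible and square summable, and $\Lip_w=\Lip$. Case (i) thus covers every finitely generated group of $C^1$-diffeomorphisms of a closed connected manifold of positive dimension. It also covers the action of the whole group $\mathrm{SL}(2,\Z)$ on an irrational quantum torus, which is Lipschitz by \cite{Lat}.
\end{example}

\begin{example}[Sharpness of condition (i)]\label{sharp-ex}
Let $\Gamma=\bigoplus_{n\ge1}\Z/2\Z$ act trivially on any base. Let $c(g)$ be the largest index in the support of $g$, with $c(e)=0$. This is a proper length function, and $\Gamma_n=\{c\le n\}$ is a subgroup of order $2^n$. Let $w=C^{-c}$ with $1<C<\sqrt2$. This weight is admissible and adapted, and it belongs to $\ell^p(\Gamma)$ when $C^p>2$.

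Consider the projections $P_n=2^{-n}\sum_{g\in\Gamma_n}U_g$. They commute with $D$, and we may compute with them on $\ell^2(\Gamma)$. The function $c$ is constant on every coset of $\Gamma_n$ other than $\Gamma_n$. So $[c,P_n]$ and $\sigma(P_n)-P_n$ are supported on $\ell^2(\Gamma_n)$, where $P_n$ projects onto the constant unit vector $\xi$. The proportion of $\Gamma_n$ on which $c=n-i$ is at most $2^{-i}$. Hence
\begin{gather*}
\|[c,P_n]\|\le2\|(n-c)\xi\|\le2\Bigl(\sum_{i\ge0}i^22^{-i}\Bigr)^{1/2},\\
\|\sigma(P_n)-P_n\|\le1+\|C^{n-c}\xi\|\,\|C^{c-n}\xi\|\le1+\Bigl(\sum_{i\ge0}C^{2i}2^{-i}\Bigr)^{1/2}.
\end{gather*}
By \eqref{rho-eq}, the seminorms of the $P_n$ are bounded. But $P_n-P_m$ is a nontrivial projection for $n<m$, so it is at distance $\frac12$ from the scalars. The triple is therefore not $\kappa$-metric for any $\kappa$. Thus $\ell^2$ cannot be replaced by $\ell^p$ for any $p>2$.

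If $\A=\HH=\C$ and $D=0$, then $\rho$ is the identity for every weight. The same projections then show that the condition on compact operators cannot be omitted. A similar estimate for rank one projections is used in \cite{AK}.
\end{example}

\section{Multiplicative Twists}\label{mult-sec}

Conjugation by the weight is multiplicative, and the operator $wD\gamma_0+\gamma_1$ has the twisted commutators
\begin{equation}\label{model-eq}
(wD\gamma_0+\gamma_1)b-\sigma(b)(wD\gamma_0+\gamma_1)=w[D,b]\gamma_0+(b-\sigma(b))\gamma_1.
\end{equation}
The right side controls everything needed in Lemma \ref{compact-lemma}, but the operator does not have compact resolvent when $\Gamma$ is infinite. We will approximate it by bounded operators, and add to each of them a large multiple of an operator $K_j$ close to $w\gamma_1$. This does not affect the commutators twisted by $b\mapsto K_jbK_j^{-1}$.

\subsection{Two approximations}

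The results of this subsection hold for every action. For $j\ge1$, put
\[
f_j(t)=\frac{t}{1+t^2/j^2},\qquad t_j=\frac{j}{j+1}.
\]
Then $|f_j(t)|\le j/2$, $|tf_j(t)|\le j^2$, and $t_jf_j(t)\to t$. The function $f_j$ is the average of the two functions $t(1\pm it/j)^{-1}$, and
\[
[D(1\pm iD/j)^{-1},a]=(1\pm iD/j)^{-1}[D,a](1\pm iD/j)^{-1}.
\]
Therefore
\begin{equation}\label{fj-eq}
\|[f_j(D),a]\|\le\Lip(a)\qquad(a\in\A).
\end{equation}

Enumerate the basis $(\delta_h\otimes e_n)$ of $\HS$.

\begin{lemma}\label{slow-lemma}
There are diagonal matrices $R_j\ge0$ on $\HS$, for $j\ge1$, such that:
\begin{enumerate}
\item $R_j$ has compact resolvent and vanishes on the first $j$ basis vectors;
\item $\|[R_j,\pi(a)]\|\le\Lip(a)/(4j)$ for all $a\in\A$;
\item $\sup_j\|[R_j,U_g]\|<\infty$ for all $g\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\HS$ is finite dimensional, take $R_j=0$. Otherwise let $P_n$ project onto the first $n$ basis vectors, and consider the compact set $Q=\pi(Q_0)\cup\{U_{s_i}/i:i\ge1\}$.

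For bounded $x$, the sequence $[P_n,x]$ is bounded and tends to $0$ in the weak operator topology. It therefore tends to $0$ weakly in the Banach space of compact operators. Apply Mazur's theorem to the tuples indexed by a fine finite net of $Q$. For each $i\ge1$, we obtain a convex combination $E_i$ of the $P_n$, $n\ge i+j$, with $\|[E_i,x]\|\le2^{-i}/(4j)$ for all $x\in Q$.

Put $R_j=\sum_{i\ge1}(1-E_i)$. Each diagonal entry is a finite sum, and the first $j$ entries vanish. The entries tend to infinity because each $E_i$ has finite rank. Finally, $\|[R_j,x]\|\le1/(4j)$ on $Q$, which gives (2) and (3).
\end{proof}

\subsection{The operator and its twist}

Assume now that $\alpha$ is Lipschitz, and take $w$ from Lemma \ref{weight-lemma}, with $\Lip_w=\Lip$. Fix $\kappa,p>0$. We treat two choices of parameters at the same time:
\begin{enumerate}
\item[(a)] $m=0$, $\theta_j=0$, $N_j=2^{j+2}j$, and $R_j$ as in Lemma \ref{slow-lemma};
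\item[(b)] $m=1+2/p$, $\theta_j=(4(1+\kappa)j^2)^{-1}$, $N_j=2^{j+2}j^{m+1}/\theta_j$, and $R_j=0$.
\end{enumerate}
On $\HS\otimes\C^2$, with anticommuting self-adjoint unitaries $\gamma_0,\gamma_1$, define the self-adjoint diagonal matrices
\begin{gather*}
u_j=1+(jw)^{-m-1},\qquad\Lambda_j=\gamma_1+\theta_jwD\gamma_0,\qquad K_j=wu_j\Lambda_j,\\
Y_j=t_jwf_j(D)\gamma_0+\gamma_1,\qquad\nabla_j=K_j(N_j+R_j)+Y_j.
\end{gather*}
Note that $\Lambda_j^2=1+\theta_j^2w^2D^2$ and $\|Y_j\|\le2j$. In case (a), $K_j=(w+1/j)\gamma_1$, so $\|K_j\|\le2$.

For $b\in\B$, put $\rho_j(b)=K_jbK_j^{-1}$ and
\begin{equation}\label{Deltaj-eq}
\Delta_j(b)=\nabla_jb-\rho_j(b)\nabla_j=K_j[R_j,b]+Y_jb-\rho_j(b)Y_j.
\end{equation}
The constant $N_j$ has cancelled. Let $\B$ act diagonally on $\HK=\bigoplus_{j\ge1}\HS\otimes\C^2$, and let $\nabla$, $K$, $\rho$ and $\Delta$ be the direct sums over $j$. Then $\rho$ is the twist which Lemma \ref{twist-lemma} associates with $\nabla$ and $\Delta$, and we give it the domain defined there.

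\begin{lemma}\label{summable-lemma}
The operator $\nabla$ has a compact inverse. In case \textup{(b)}, if $(1+D^2)^{-1/2}$ belongs to the Schatten class $\mathcal L^p$, or to the weak Schatten class $\mathcal L^{p,\infty}$, then $\nabla^{-1}$ belongs to the same class.
\end{lemma}

\begin{proof}
On each space $\delta_h\otimes e_n\otimes\C^2$, the matrix $|K_j|$ is a scalar, and $|K_j|\ge wu_j\ge j^{-m-1}w^{-m}$. Hence $N_j|K_j|\ge2^{j+2}\ge2\|Y_j\|$. Both singular values of $\nabla_j$ on this space are therefore at least $\frac12(N_j+R_j)|K_j|$.

In case (a), this is at least $2^j+R_j/(2j)$. In case (b), we have $|\Lambda_j|\ge\theta_jw(1+D^2)^{1/2}$, so it is at least
\[
2^jw(h)^{-2/p}(1+\lambda_n^2)^{1/2}.
\]
In both cases the lower bound is positive and tends to infinity with $(j,h,n)$. In case (b),
\[
\Tr|\nabla|^{-p}\le2\sum_j2^{-jp}\sum_hw(h)^2\,\Tr(1+D^2)^{-p/2}.
\]
Similarly, suppose that for all $t>0$ there are at most $Ct^p$ indices $n$ with $(1+\lambda_n^2)^{1/2}\le t$. Then $|\nabla|$ has at most $2Ct^p\sum_j2^{-jp}\sum_hw(h)^2$ eigenvalues in $[0,t]$.
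\end{proof}

\subsection{Twisted commutators}

\begin{lemma}\label{upper-lemma}
For $a\in\dom\Lip$, we have $\|\rho_j(\pi(a))-\pi(a)\|\le\theta_j\Lip(a)$ and $\|\Delta_j(\pi(a))\|\le\Lip(a)$. For $g\in\Gamma$, the norms of $\rho_j(U_g)$ and $\Delta_j(U_g)$ are bounded independently of $j$.
\end{lemma}

\begin{proof}
Functions on $\Gamma$ commute with $\pi(a)$, so
\[
\rho_j(\pi(a))-\pi(a)=[\Lambda_j,\pi(a)]\Lambda_j^{-1}=\theta_jw[D,\pi(a)]\gamma_0\Lambda_j^{-1}.
\]
This has norm at most $\theta_j\Lip_w(a)=\theta_j\Lip(a)$. By \eqref{Deltaj-eq},
\[
\Delta_j(\pi(a))=[Y_j,\pi(a)]+K_j[R_j,\pi(a)]-\bigl(\rho_j(\pi(a))-\pi(a)\bigr)Y_j.
\]
Applying \eqref{fj-eq} on each fiber bounds the first term by $t_j\Lip_w(a)=t_j\Lip(a)$. Only the second of the other terms is present in case (b), and only the first in case (a). Either way, its norm is at most $\Lip(a)/(2j)$. Since $t_j+1/(2j)\le1$, the estimates for $\pi(a)$ follow.

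Fix $g$, and let $r=\max\{r_w(g),r_w(g^{-1})\}$. The matrices $\rho_j(U_g)$ and $\Delta_j(U_g)$ have nonzero blocks only in the positions $(gh,h)$. Fix $j$ and $h$. We write $w,u,\Lambda$ for the values of $w,u_j,\Lambda_j$ at $h$, and $w',u',\Lambda'$ for their values at $gh$. Then
\[
r^{-1}\le w'/w\le r,\qquad u'/u\le r^{m+1},\qquad\|\Lambda'\Lambda^{-1}\|\le r.
\]
The block of $\rho_j(U_g)$ is $(w'/w)G$, where $G=(u'/u)\Lambda'\Lambda^{-1}$. So $\|\rho_j(U_g)\|\le r^{m+3}$. The block of $Y_jU_g-\rho_j(U_g)Y_j$ is
\begin{equation}\label{block-eq}
t_jw'(1-G)f_j(D)\gamma_0+\bigl(1-(w'/w)G\bigr)\gamma_1.
\end{equation}
The second summand has norm at most $1+r^{m+3}$. For the first, write
\[
G-1=\Bigl(\frac{u'}u-1\Bigr)\Lambda'\Lambda^{-1}+\theta_j(w'-w)D\gamma_0\Lambda^{-1}.
\]
With $y=(jw)^{-m-1}$, we have
\[
\Bigl|\frac{u'}u-1\Bigr|\le r^{m+1}\frac y{1+y}\le r^{m+1}y^{1/(m+1)}=\frac{r^{m+1}}{jw}.
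\]
Using $\|f_j(D)\|\le j/2$ and $\|Df_j(D)\|\le j^2$, we find
\[
\|w'(1-G)f_j(D)\|\le r^{m+3}+\theta_jj^2\le r^{m+3}+1.
\]
Thus \eqref{block-eq} is bounded uniformly in $j$ and $h$. The remaining term $K_j[R_j,U_g]$ of \eqref{Deltaj-eq} vanishes in case (b), and is uniformly bounded in case (a) by Lemma \ref{slow-lemma}.
\end{proof}

\begin{lemma}\label{lower-lemma}
For all $b\in\B$, we have $\|\Delta(b)\|\ge\max\{\|w[D,b]\|,\|b-\sigma(b)\|\}$.
\end{lemma}

\begin{proof}
Fix an entry and let $j\to\infty$. Then $K_j\to w\gamma_1$, so $\rho_j(b)\to\sigma(b)$. Also $Y_j\to wD\gamma_0+\gamma_1$, and $[R_j,b]$ eventually vanishes at this entry. So $\Delta_j(b)$ converges entrywise to \eqref{model-eq}, whose norm is therefore at most $\|\Delta(b)\|$. One summand of \eqref{model-eq} commutes with $\gamma_0$ and the other anticommutes with it.
\end{proof}

\begin{theorem}\label{mult-thm}
Let $\Gamma$ be a countable group and let $\kappa>0$. The algebra $\A\rtimes_{\alpha,r}\Gamma$ carries a $\kappa$-metric twisted spectral triple with multiplicative twist which extends the base metric if and only if $\alpha$ is Lipschitz.

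In that case, the triple can be chosen so that $b\mapsto\|[\nabla,b]_\rho\|$ is already a Lip-norm, and so that it has whichever of the following properties one prescribes.
\begin{enumerate}
\item[(a)] The twist is trivial on the base. Moreover, there are a $*$-algebra $\mathcal C$ of bounded operators containing $\pi(\dom\Lip)$ and all $U_g$, and an automorphism $\tilde\rho$ of $\mathcal C$ which agrees with $\rho$ on these elements, such that $\tilde\rho(x^*)=\tilde\rho^{-1}(x)^*$ and $[\nabla,x]_{\tilde\rho}$ is bounded for all $x\in\mathcal C$.
\item[(b)] For a given $p>0$, if the resolvent of $D$ is in $\mathcal L^p$, respectively $\mathcal L^{p,\infty}$, then so is the resolvent of $\nabla$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that such a triple exists. For $a\in\dom\Lip$, the element $\pi(\alpha_g(a))=U_g\pi(a)U_{g^{-1}}$ belongs to the algebra $\dom\rho$. Hence $\alpha_g(a)\in\dom\Lip$.

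Conversely, let $\alpha$ be Lipschitz, and consider the construction above. For $b\in\dom\rho$, \eqref{core-eq} shows that $b$ preserves $\dom K$ and $\dom\nabla$, and that $Kb=\rho(b)K$ and $\nabla b=\rho(b)\nabla+\Delta(b)$ on these domains. For $b,b'\in\dom\rho$, we deduce
\begin{equation}\label{leibniz-eq}
\rho(bb')=\rho(b)\rho(b'),\qquad\Delta(bb')=\Delta(b)b'+\rho(b)\Delta(b').
\end{equation}
So $\dom\rho$ is an algebra and $\rho$ is a homomorphism. By Lemma \ref{upper-lemma}, $\dom\rho$ contains the dense $*$-algebra generated by $\pi(\dom\Lip)$ and the $U_g$. By Lemma \ref{summable-lemma}, Lemma \ref{twist-lemma} applies.

Suppose that $\|\Delta(b)\|\le1$. The $(e,k)$ blocks of $w[D,b]$ and $b-\sigma(b)$ are $[D,b_k]$ and $(1-w(k)^{-1})b_k$. Lemma \ref{lower-lemma} and \eqref{row-eq} give
\[
\Lip(b_k)\le1,\qquad\sum_{k\in F}(w(k)^{-1}-1)^2b_kb_k^*\le1.
\]
For $k\ne e$, we have $w(k)^{-1}-1\ge\frac34w(k)^{-1}$. By Lemma \ref{compact-lemma}, $\|\Delta(\cdot)\|$ is a Lip-norm. So is the larger seminorm of Definition \ref{metric-def}, and the triple is $\kappa$-metric.

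Lemmas \ref{upper-lemma} and \ref{lower-lemma} give $\|\Delta(\pi(a))\|=\Lip(a)$ for every $a\in\A$, including the value $\infty$. Since $\kappa\theta_j\le1$, the triple extends the base metric.

With the parameters (b), property (b) is Lemma \ref{summable-lemma}. With the parameters (a), $\rho$ is conjugation by the positive function $W(j,h)=w(h)+1/j$, so it is trivial on the base. Let $\mathcal C$ be generated by $\pi(\dom\Lip)$, the $U_g$, and all bounded functions of $(j,h)$. These functions commute with $W$ and $\nabla$. We have $WU_gW^{-1}=z_gU_g$ for a positive function $z_g$ which is bounded with bounded inverse. Hence conjugation by $W$ is an automorphism $\tilde\rho$ of $\mathcal C$ with $\tilde\rho(x^*)=\tilde\rho^{-1}(x)^*$. Its twisted commutators are bounded on the generators, and thus on $\mathcal C$ by the Leibniz rule.
\end{proof}

In particular, the hypothesis of \cite{Lat} is always enough for a multiplicative twist.

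\begin{corollary}
If $w$ is any admissible adapted weight for an action of a countable group, then $\B$ carries a $\kappa$-metric twisted spectral triple whose twist is multiplicative and is the identity on $\pi(\A_w)$, and whose seminorm restricts to $\Lip_w$.
\end{corollary}

\begin{proof}
The operator \eqref{nabla-eq} defines an ordinary spectral triple on $\A$ with seminorm $\Lip_w$. It is metric because $\A_w$ is dense and $\Lip_w\ge\Lip$. The action preserves $\A_w$, so Theorem \ref{mult-thm}(a) applies to this base.
\end{proof}

\subsection{Limits of the construction}

\begin{remark}[A twist is needed]\label{no-twist-rmk}
If an ordinary spectral triple extends the base metric, the Leibniz rule gives
\[
\Lip(\alpha_g(a))\le\Lip(a)+2\|[\nabla,U_g]\|\,\|a\|.
\]
For a hyperbolic matrix $M\in\mathrm{SL}(2,\Z)$ acting on the characters of the flat $2$-torus, this would bound $|Mz|-|z|$ from above on $\Z^2$, which is impossible. See \cite{BMR} for a related obstruction.
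\end{remark}

The two alternatives of Theorem \ref{mult-thm} cannot be merged. The next result applies, for instance, to a free group of rank two acting trivially on an irrational quantum torus, whose flat Dirac operator has its resolvent in $\mathcal L^{2,\infty}$. The last step of the proof is Connes' hypertrace argument \cite{Connes}.

\begin{proposition}\label{exclusive-prop}
Let a nonamenable group $\Gamma$ act trivially on $\A$, and assume that $\A$ has no nonzero finite-dimensional representation. Let $(\B,\HK,\nabla,\rho)$ be a twisted spectral triple whose twist is multiplicative, is defined on every $U_g$, and is the identity on $\pi(\dom\Lip)$. Then the resolvent of $\nabla$ belongs to no Schatten class $\mathcal L^p$ with $p<\infty$.
\end{proposition}

\begin{proof}
Put $T=\nabla+i$, and suppose that $T^{-1}\in\mathcal L^p$. We may take $p$ to be an even integer. For $b\in\dom\rho$, the operator $Tb-\rho(b)T$ is bounded. Hence $T^{-1}\rho(b)T$ extends to a bounded operator $\tau(b)$ with $b-\tau(b)\in\mathcal L^p$. The map $\tau$ is multiplicative.

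For a unitary $v\in\pi(\dom\Lip)$, let $P$ and $P_0$ be the projections of $\HK\oplus\HK$ onto the graphs of $\tau(v)$ and $v$. Put $X_v=P-P_0$. The entries of the projection onto the graph of $S$ are products of $S$, $S^*$ and $(1+S^*S)^{-1}$, so $X_v\in\mathcal L^p$.

Let $V_g=U_g\oplus U_g$. It commutes with $P_0$. Since $\tau(U_g)$ commutes with $\tau(v)$, the operator $\tau(U_g)\oplus\tau(U_g)$ preserves the range of $P$. Thus
\[
(1-P)V_gP=(1-P)\bigl(V_g-\tau(U_g)\oplus\tau(U_g)\bigr)P.
\]
The same identity for $g^{-1}$ controls the adjoint of $PV_g(1-P)$. Consequently there are constants $C_g$, independent of $v$, such that
\begin{equation}\label{almost-eq}
\|[V_g,X_v]\|_p\le C_g.
\end{equation}

We claim that $\|X_v\|_p$ is unbounded. The unitary group of $\pi(\dom\Lip)$ contains the exponentials of its skew-adjoint elements, so it generates $\pi(\A)$. Hence it has no nonzero finite-dimensional invariant subspace in $\HK$. A unitary representation with this property is weakly mixing: the operator $0$ is in the weak operator closure of its image \cite{BR}.

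Let $E\subseteq\dom\nabla$ be a subspace of dimension $n$. Since $T^{-1}$ is compact, we can choose $v$ with
\[
\|\tau(v)\xi\|=\|T^{-1}vT\xi\|\le\tfrac12\|\xi\|\qquad(\xi\in E).
\]
For a unit vector $\xi\in E$, the vector $\zeta=(\xi,0)$ is then within $\frac12$ of the graph of $\tau(v)$. So $\langle P\zeta,\zeta\rangle\ge\frac34$, whereas $\langle P_0\zeta,\zeta\rangle=\frac12$. It follows that $\|X_v\|_p\ge n^{1/p}/4$, which proves the claim.

After normalizing, \eqref{almost-eq} gives self-adjoint operators $Z_n$ with $\|Z_n\|_p=1$ and $\|[V_g,Z_n]\|_p\to0$ for all $g$. By H\"older's inequality, $\|[V_g,Z_n^p]\|_1\to0$. A weak* cluster point of the states $\Tr(Z_n^p\,\cdot\,)$ is therefore invariant under conjugation by every $V_g$.

By Arveson's extension theorem, the representation $\lambda_g\mapsto V_g$ of $C_r^*(\Gamma)$ extends to a unital completely positive map on the bounded operators on $\ell^2(\Gamma)$. Each $\lambda_g$ is in its multiplicative domain. Composing this map with our state and restricting to $\ell^\infty(\Gamma)$ gives an invariant mean, a contradiction.
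\end{proof}

\section{Actions without an Adapted Weight}\label{any-sec}

We finally drop all assumptions on the action. The intersection of $\dom\Lip$ with its translates may now consist of scalars, and by Theorem \ref{mult-thm} only a linear twist can be expected. We place the base geometry on the fiber over $e$ alone. The other Fourier modes are measured by a sequence of linear functionals, as in Rieffel's construction of Lip-norms on separable algebras \cite[Section 1]{Rieffel02}.

Let $\B$ act diagonally on $\HK=\bigoplus_{j\ge1}\HS$. Let $1_e$ be the indicator function of $\{e\}$. With $R_j$ as in Lemma \ref{slow-lemma}, put
\[
\nabla_j=2j+R_j+t_jf_j(D)1_e,\qquad\nabla=\bigoplus_j\nabla_j.
\]

\begin{lemma}\label{any-lemma}
The operator $\nabla$ has a compact inverse, and $\|[\nabla,\pi(a)]\|=\Lip(a)$ for all $a\in\A$. The elements of $\pi(\dom\Lip)$ and all $U_g$ preserve $\dom\nabla$.
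\end{lemma}

\begin{proof}
Since $\nabla_j\ge j+R_j$, the inverse of $\nabla$ is compact. By \eqref{fj-eq} and Lemma \ref{slow-lemma},
\[
\|[\nabla_j,\pi(a)]\|\le\Bigl(t_j+\frac1{4j}\Bigr)\Lip(a)\le\Lip(a).
\]
On the fiber over $e$, the matrix $[\nabla_j,\pi(a)]$ converges entrywise to $[D,a]$, which gives equality for the supremum over $j$. Finally,
\[
\|[\nabla_j,U_g]\nabla_j^{-1}\|\le\frac{\|[R_j,U_g]\|+j}{j}
\]
is bounded in $j$. So $\nabla U_g\nabla^{-1}$ is bounded, and the last assertion follows from \eqref{core-eq}.
\end{proof}

\begin{theorem}\label{any-action-thm}
For every action of a countable group $\Gamma$ on $\A$, the algebra $\A\rtimes_{\alpha,r}\Gamma$ carries a twisted spectral triple which is $\kappa$-metric for every $\kappa>0$, extends the base metric, and has a twist which is trivial on the base. The domain of the twist contains $\pi(a)U_g$ for all $a\in\dom\Lip$ and $g\in\Gamma$, and $b\mapsto\|[\nabla,b]_\rho\|$ is a Lip-norm.
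\end{theorem}

\begin{proof}
Let $Q$ be the closed absolutely convex hull of
\[
\{0\}\cup\bigcup_{i\ge1}\frac1i\bigl(\pi(Q_1)U_{s_i}\cup U_{s_i}\pi(Q_1)\bigr).
\]
The displayed set is compact, so $Q$ is compact. By the Hahn--Banach theorem and the separability of $\B$, there is a sequence $(\psi_j)$ in $\B^*$ with
\[
Q=\{b\in\B:\sup\nolimits_j|\psi_j(b)|\le1\}.
\]
Define $\Delta=\bigoplus_j\Delta_j$ by
\[
\Delta_j(b)=[\nabla_j,\pi(b_e)]+\psi_j\bigl(b-\pi(b_e)\bigr)1,
\]
and let $\rho$ be given by Lemma \ref{twist-lemma}.

For $a\in\A$, we have $\Delta(\pi(a))=[\nabla,\pi(a)]$ and $\rho(\pi(a))=\pi(a)$. By Lemma \ref{any-lemma}, $\pi(a)\in\dom\rho$ exactly when $a\in\dom\Lip$, and $\|\Delta(\pi(a))\|=\Lip(a)$.

Now let $b=\pi(a)U_g$ or $b=U_g\pi(a)$, with $a\in\dom\Lip$ and $g\ne e$. Then $b_e=0$ and $b$ lies in a multiple of $Q$, so $\Delta(b)$ is bounded. By Lemma \ref{any-lemma}, $b$ preserves $\dom\nabla$, so $\nabla b\nabla^{-1}$ is bounded by the closed graph theorem. Hence $b\in\dom\rho$. Together with $\pi(\dom\Lip)$, these elements span a dense $*$-subspace, and Lemma \ref{twist-lemma} applies.

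Finally, suppose that $\|\Delta(b)\|\le1$ and $\mu(b_e)=0$. The matrix $[\nabla_j,\pi(b_e)]$ has zero diagonal, so $|\psi_j(b-\pi(b_e))|\le1$ for all $j$. Thus $b-\pi(b_e)\in Q$. It also follows that $\Lip(b_e)=\|[\nabla,\pi(b_e)]\|\le2$. So $b$ belongs to the compact set $2\pi(Q_0)+Q$. By Rieffel's criterion, $\|\Delta(\cdot)\|$ is a Lip-norm, and so is the seminorm of Definition \ref{metric-def} for every $\kappa>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{AKK} A. Austad, J. Kaad and D. Kyed, \emph{Quantum metrics on crossed products with groups of polynomial growth}, arXiv:2312.12220.

\bibitem{AK} A. Austad and D. Kyed, \emph{Length functions and quantum metrics on group algebras}, arXiv:2611.18178.

\bibitem{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

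\bibitem{BMR} J. Bellissard, M. Marcolli and K. Reihani, \emph{Dynamical systems on spectral metric spaces}, arXiv:1008.4617.

\bibitem{BR} V. Bergelson and J. Rosenblatt, \emph{Mixing actions of groups}, Illinois J. Math. \textbf{32} (1988), 65--80.

\bibitem{CJ} A. Chattopadhyay and S. Joardar, \emph{Continuous family of compact quantum metric space structures from cocycle twisted crossed product $C^*$-algebras}, arXiv:2609.11316.

\bibitem{CR} M. Christ and M. A. Rieffel, \emph{Nilpotent group $C^*$-algebras as compact quantum metric spaces}, Canad. Math. Bull. \textbf{60} (2017), 77--94.

\bibitem{CI} E. Christensen and C. Ivan, \emph{Sums of two-dimensional spectral triples}, Math. Scand. \textbf{100} (2007), 35--60.

\bibitem{Connes} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{CM} A. Connes and H. Moscovici, \emph{Type III and spectral triples}, in: Traces in number theory, geometry and quantum fields, Aspects Math. E38, Vieweg, 2008, 57--71.

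\bibitem{GMR} M. Goffeng, B. Mesland and A. Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

\bibitem{HSWZ} A. Hawkins, A. Skalski, S. White and J. Zacharias, \emph{On spectral triples on crossed products arising from equicontinuous actions}, arXiv:1103.6199.

\bibitem{IM} B. Iochum and T. Masson, \emph{Crossed product extensions of spectral triples}, arXiv:1406.4642.

\bibitem{KK} J. Kaad and D. Kyed, \emph{Dynamics of compact quantum metric spaces}, arXiv:1904.13278.

\bibitem{Klisse23} M. Klisse, \emph{Crossed products as compact quantum metric spaces}, arXiv:2303.17903.

\bibitem{Klisse26} M. Klisse, \emph{Word-length spectral triples of $(\Z/2\Z)\wr\mathbb F_d$ are not metric}, arXiv:2608.12080.

\bibitem{LatFuzzy} F. Latr\'emoli\`ere, \emph{How to approximate the flat spectral triple of a quantum torus by fuzzy tori: a twisted tale}, arXiv:2607.01681.

\bibitem{Lat} F. Latr\'emoli\`ere, \emph{Metric spectral geometry of $\Z^d$-crossed products beyond equicontinuity}, arXiv:2610.05952.

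\bibitem{OR} N. Ozawa and M. A. Rieffel, \emph{Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rieffel02} M. A. Rieffel, \emph{Group $C^*$-algebras as compact quantum metric spaces}, Doc. Math. \textbf{7} (2002), 605--651.

\end{thebibliography}

\end{document}
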